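\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}[1]{\mathbf{1}_{#1}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ml}{\mathcal{M}(\lambda)}
\newcommand{\LdF}{\Lambda_{\mathsf{dF}}}
\newcommand{\Lzo}{\Lambda_{\mathsf{01}}}
\newcommand{\Llln}{\Lambda_{\mathsf{LLN}}}
\newcommand{\dd}{\mathsf{d}}
\DeclareMathOperator{\per}{per}

\title{Short proofs of the weighted de Finetti theorem \\ and its companion laws}
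\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Finetti's theorem, the Hewitt--Savage zero-one law, and the law of large
numbers each have a weighted version, whose validity depends on the weight
functions. The main theorem of Barber, Cand\`es, Ramdas, and Tibshirani says that
the first of these properties implies the second, and the second implies the
third. We prove this in about a page, with Levy's downward theorem as the only
outside result. The key is a statistic of two consecutive blocks of the sequence,
whose mean under every weighted i.i.d.\ law is a positive multiple of a square.
We also give short proofs of the accompanying necessary and sufficient conditions
on the weights, and show that the second implication can be reversed.
\end{abstract}

\section{Introduction}

A classical theorem of \citet{definetti1929}, extended to general spaces by
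\citet{hewitt1955}, describes every infinite exchangeable sequence by a two-stage
experiment: a distribution $P$ is chosen at random, and the terms are then
sampled independently from $P$. Two further results describe the second stage.
Events that ignore the order of the terms have probability zero or one, and the
empirical distribution of the terms converges to $P$.

In some statistical problems, the symmetry of the data is visible only after each
observation has been reweighted. The joint density then has the form
\[
\lambda_1(x_1)\cdots\lambda_n(x_n)\cdot g_n(x_1,\dots,x_n),
\]
where the $\lambda_i$ are known positive functions and $g_n$ is symmetric. Such
\emph{weighted exchangeable} sequences appear in \citet{lauritzen1988} for binary
data, and in \citet{tibshirani2019} for prediction under covariate shift. All
three classical results can fail for them. \citet{barber2024} therefore studied
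the sets $\LdF$, $\Lzo$, and $\Llln$ of weight sequences for which de Finetti's
theorem, the zero-one law, and the law of large numbers, respectively, survive.
Their results address two questions:
\begin{itemize}
\item[Q1.] How are these three sets related?
\item[Q2.] How can membership be checked from the weights?
\end{itemize}
Their main theorem answers Q1 with the inclusions
$\LdF\subseteq\Lzo\subseteq\Llln$. For Q2, they give one necessary and one
sufficient condition.

Our purpose is to give a simpler proof of the main theorem, stated below as
Theorem \ref{thm:main}. The whole argument is in Section \ref{sec:proof_main},
and it needs no auxiliary lemma. We then reprove the two conditions by short
direct arguments. Finally, we show that $\Lzo=\Llln$, which \citet{barber2024}
left open for infinite spaces.

\paragraph{General assumptions and notation.}

The sample space $\Xcal$ is standard Borel, and all sets and functions are
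measurable. The assumption on $\Xcal$ is used only in Theorem \ref{thm:suff}; the
other proofs work on any measurable space. We write $X=(X_1,X_2,\dots)$ for the
coordinates on $\Xcal^\infty$, $Q_n$ for the law of the first $n$ coordinates
under $Q$, and $P(f)=\int f\,\dd P$. Sets of measures carry the $\sigma$-algebra
generated by the maps $P\mapsto P(A)$.

A permutation $\sigma\in\Scal_n$ of $\{1,\dots,n\}$ acts by
$\sigma x=(x_{\sigma(1)},\dots,x_{\sigma(n)},x_{n+1},\dots)$. The events
invariant under $\Scal_n$ form a $\sigma$-algebra $\Ecal_n$, and these decrease
to the exchangeable $\sigma$-algebra $\Ecal_\infty=\cap_n\Ecal_n$. We use
\emph{Levy's downward theorem} in the following form
\citep[Section 14.4]{williams1991}: if $Z$ is integrable and
$\Gcal_1\supseteq\Gcal_2\supseteq\cdots$ are $\sigma$-algebras, then
$\E[Z\mid\Gcal_n]\to\E[Z\mid\cap_n\Gcal_n]$ almost surely and in $L^1$.

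\section{Weighted exchangeability}

We follow the definitions of \citet{barber2024}. Fix a sequence
$\lambda=(\lambda_1,\lambda_2,\dots)$ of functions $\lambda_i:\Xcal\to(0,\infty)$,
and set
\[
L_n(x)=\lambda_1(x_1)\cdots\lambda_n(x_n).
\]

\begin{definition}[Weighted exchangeability]
A distribution $Q$ on $\Xcal^\infty$ is \emph{$\lambda$-weighted exchangeable}
if, for each $n$, the measure $\dd\overline{Q}_n=\dd Q_n/L_n$ on $\Xcal^n$ is
invariant under permutations of the coordinates.\footnote{It is equivalent to
require invariance only on rectangles, as \citet{barber2024} do, because
$\overline{Q}_n$ is finite on the cubes $\{\min_{i\le n}\lambda_i\ge 1/t\}^n$,
which increase to $\Xcal^n$ as $t\to\infty$.}
\end{definition}

\subsection{Weighted i.i.d.\ sequences and their mixtures}

Let $\Ml$ be the set of measures $P$ on $\Xcal$ with $0<P(\lambda_i)<\infty$ for
all $i$. Such a measure may be infinite, but it is $\sigma$-finite because
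$\lambda_1>0$.

\begin{definition}[Weighted i.i.d.\ distributions]
For $P\in\Ml$, let $P\circ\lambda_i$ be the distribution with density
$\lambda_i/P(\lambda_i)$ with respect to $P$. The product
$P\circ\lambda=(P\circ\lambda_1)\times(P\circ\lambda_2)\times\cdots$ is called
\emph{$\lambda$-weighted i.i.d.}
\end{definition}

A distribution $\mu$ on $\Ml$ defines the mixture
$(P\circ\lambda)_\mu=\int(P\circ\lambda)\,\dd\mu(P)$.

\subsection{Background on earlier work}

The zero-one law for independent but not identically distributed variables was
studied by \citet{aldous1979}. They found a necessary condition, proved it
sufficient on finite spaces, and gave a stronger sufficient condition on general
spaces. \citet{lauritzen1988} determined the weights for which a de Finetti
representation holds when $\Xcal=\{0,1\}$.

On general spaces, the only proof of the main theorem that we know is the
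original one. It rests on three auxiliary results, each proved in an appendix of
\citet{barber2024}.\footnote{All numbering refers to the arXiv version of that
paper.} Their Proposition 5 characterizes weighted exchangeability by pairwise
swaps. Their Proposition 7 computes the law of $X_i$ given $\Ecal_n$ for an
arbitrary weighted exchangeable sequence, first in the finite case and then by a
martingale limit. Their Lemma 1 shows that a weighted i.i.d.\ law is not a
nontrivial mixture of such laws. Its proof introduces the auxiliary weights
$\min\{\lambda_i,\lambda_j\}$, changes the mixing measure, computes two moments
under the new measure, and then recovers the original marginals.

The sufficient condition has two earlier proofs. \citet{barber2024} extract an
exchangeable subsequence by random thinning and apply the classical de Finetti
theorem to it. \citet{tang2023} also uses thinning, and obtains the result
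through quantitative bounds for finite sequences.

\section{Main results}

\subsection{Framework}

The three sets of weight sequences are defined as follows.

\paragraph{The weighted de Finetti property.}
We write $\lambda\in\LdF$ if every $\lambda$-weighted exchangeable distribution
equals $(P\circ\lambda)_\mu$ for some distribution $\mu$ on $\Ml$.

\paragraph{The weighted zero-one law.}
We write $\lambda\in\Lzo$ if $(P\circ\lambda)(B)\in\{0,1\}$ whenever $P\in\Ml$
and $B\in\Ecal_\infty$.

\paragraph{The weighted law of large numbers.}
For $i\le n$, define the weighted empirical distribution
\[
\widetilde{P}_{n,i}(A)=
\frac{\sum_{\sigma\in\Scal_n}\one{X_{\sigma(i)}\in A}\,L_n(\sigma X)}
{\sum_{\sigma\in\Scal_n}L_n(\sigma X)}.
\]
(Grouping the permutations by the value of $\sigma(i)$ gives the formula in
\citet{barber2024}.) We write $\lambda\in\Llln$ if, for all $P\in\Ml$, $i\ge1$,
and $A\subseteq\Xcal$, we have $\widetilde{P}_{n,i}(A)\to(P\circ\lambda_i)(A)$
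almost surely under $P\circ\lambda$.

\subsection{Main theorems}

The next three results are Theorems 4, 5, and 6 of \citet{barber2024}, with the
same hypotheses and conclusions. We prove them in Section \ref{sec:proofs}.

\begin{theorem}[Main theorem]\label{thm:main}
$\LdF\subseteq\Lzo\subseteq\Llln$.
\end{theorem}

\begin{theorem}[Necessary condition]\label{thm:nec}
Let $\lambda\in\Llln$ and $P\in\Ml$, and suppose $P(A),P(A^c)>0$. Then
\[
\sum_{i=1}^\infty\min\{(P\circ\lambda_i)(A),(P\circ\lambda_i)(A^c)\}=\infty.
\]
\end{theorem}

\begin{theorem}[Sufficient condition]\label{thm:suff}
Suppose that, for some $\lambda_*:\Xcal\to(0,\infty)$,
\[
\sum_{i=1}^\infty r_i=\infty,\quad\text{where}\quad
r_i=\frac{\inf_x\lambda_i(x)/\lambda_*(x)}{\sup_x\lambda_i(x)/\lambda_*(x)}.
\]
Then $\lambda\in\LdF$.
\end{theorem}

The idea behind the first inclusion of Theorem \ref{thm:main} is easiest to see
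without weights.

\begin{example}\label{ex:unweighted}
Let $\lambda_i\equiv1$, and suppose an i.i.d.\ law $R$ is a mixture of i.i.d.\
laws $R'$. Take $C\subseteq\Xcal^n$ and $\phi=\one{C}-R_n(C)$. The statistic
$\phi(X_1,\dots,X_n)\,\phi(X_{n+1},\dots,X_{2n})$ has mean $(R'_n(C)-R_n(C))^2$
under $R'$, and mean zero under $R$. So almost every $R'$ agrees with $R$ on $C$.
With weights, the two blocks have different laws, but a likelihood ratio corrects
for this. The ratio is needed only up to a positive constant, and so it can be
chosen without knowing $R'$.
\end{example}

\subsection{A converse}

The second inclusion of Theorem \ref{thm:main} is never strict.

\begin{proposition}\label{prop:converse}
$\Llln\subseteq\Lzo$, and hence $\Lzo=\Llln$.
\end{proposition}

For finite $\Xcal$ this is part of Theorem 8 of \citet{barber2024}; to our
knowledge it is new in general. It is proved in Appendix \ref{app:converse} and
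is not used elsewhere.

\section{Discussion}

Our proof of Theorem \ref{thm:main} keeps three ideas from \citet{barber2024}:
the reverse martingale, familiar in the unweighted case from \citet{kingman1978};
conditioning on an exchangeable event; and the use of a vanishing second moment.
Two changes remove their auxiliary results. First, the proof only has to examine
a product measure and its restrictions to exchangeable events. The symmetry of
these measures is explicit, so no theory of general weighted exchangeable laws is
needed. Second, we test a whole block against a shifted copy, as in the textbook
proof of the Hewitt--Savage law. This treats every cylinder event at once, and
the test statistic is automatically integrable. The auxiliary weights, the change
of mixing measure, and the recovery of the marginals all disappear.

For Theorem \ref{thm:nec}, we use a centered count of visits to $A$, the
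classical obstruction to the zero-one law \citep[see][]{aldous1979}, in place of
total variation estimates. For Theorem \ref{thm:suff}, we borrow the weights
$u_j$ and the swapping estimate from Lemma 6 of \citet{barber2024}. What is new
is that this estimate gives conditional independence directly, with no need to
show that any empirical distribution converges. We therefore use neither
thinning, nor a strong law, nor the classical de Finetti theorem.

We have not revisited their characterization of $\LdF$ for finite $\Xcal$, and we
do not know whether $\LdF=\Lzo$ on infinite spaces.

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof_main}

Fix $P\in\Ml$ and let $R=P\circ\lambda$. The measure $\dd\nu_n=\dd R/L_n$ on
$\Xcal^\infty$ is a constant multiple of
\[
P^n\times(P\circ\lambda_{n+1})\times(P\circ\lambda_{n+2})\times\cdots,
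\]
so it is invariant under $\Scal_n$.

\subsubsection{Proof of $\Lzo\subseteq\Llln$}

For $F:\Xcal^\infty\to[0,\infty)$, we claim that
\begin{equation}\label{eq:cond}
\E_R[F\mid\Ecal_n]=F_n,\quad\text{where}\quad
F_n(x)=\frac{\sum_{\sigma\in\Scal_n}F(\sigma x)L_n(\sigma x)}
{\sum_{\sigma\in\Scal_n}L_n(\sigma x)}.
\end{equation}
Indeed, $F_n$ is $\Scal_n$-invariant. For $B\in\Ecal_n$, the invariance of
$\nu_n$ gives
\[
\int_B F\,\dd R=\frac{1}{n!}\int_B\sum_{\sigma\in\Scal_n}
F(\sigma x)L_n(\sigma x)\,\dd\nu_n(x),
\]
and the sum on the right is unchanged when $F$ is replaced by $F_n$. This proves
\eqref{eq:cond}. Taking $F(x)=\one{x_i\in A}$ and applying Levy's downward
theorem,
\begin{equation}\label{eq:limit}
\widetilde{P}_{n,i}(A)=R(X_i\in A\mid\Ecal_n)\longrightarrow
R(X_i\in A\mid\Ecal_\infty)\quad\text{almost surely}.
\end{equation}
If $\lambda\in\Lzo$, then $\Ecal_\infty$ is trivial under $R$, so the limit is
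$(P\circ\lambda_i)(A)$. \qed

\subsubsection{Proof of $\LdF\subseteq\Lzo$}

Let $\lambda\in\LdF$, and suppose $0<R(B)<1$ for some $B\in\Ecal_\infty$. The
restrictions of $\nu_n$ to $B$ and to $B^c$ are still $\Scal_n$-invariant, and so
are their marginals on $\Xcal^n$. Hence $R(\cdot\mid B)$ and $R(\cdot\mid B^c)$
are $\lambda$-weighted exchangeable. Let $\mu_1$ and $\mu_0$ be mixing
distributions for them. Then $R$ is the mixture of the laws $R'=P'\circ\lambda$
over $P'\sim\mu$, where $\mu=R(B)\mu_1+R(B^c)\mu_0$.

Fix $n$ and $C\subseteq\Xcal^n$, let $\phi=\one{C}-R_n(C)$, and define
\[
T=\phi(X_1,\dots,X_n)\cdot\phi(X_{n+1},\dots,X_{2n})
\prod_{i=1}^n\frac{\lambda_i(X_{n+i})}{\lambda_{n+i}(X_{n+i})}.
\]
Under any $R'=P'\circ\lambda$ the two blocks are independent. The product of
ratios turns the law of the second block into $c(P')$ times the law of the first,
where $c(P')=\prod_{i=1}^n P'(\lambda_i)/P'(\lambda_{n+i})\in(0,\infty)$.
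Therefore $\E_{R'}|T|\le c(P')$ and
\[
\E_{R'}[T]=c(P')\,\big(R'_n(C)-R_n(C)\big)^2.
\]
The case $P'=P$ shows that $T$ is $R$-integrable with mean zero. Since $R$ is
also the mixture of the $R'$,
\[
0=\E_R[T]=\int c(P')\,\big(R'_n(C)-R_n(C)\big)^2\,\dd\mu(P').
\]
So $R'_n(C)=R_n(C)$ for $\mu$-almost every $P'$, and hence for $\mu_1$-almost
every $P'$. Integrating against $\mu_1$ shows that $R(\cdot\mid B)$ and $R$ agree
on the event $\{(X_1,\dots,X_n)\in C\}$. As $n$ and $C$ were arbitrary,
$R(\cdot\mid B)=R$. Thus $R(B)=1$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:nec}}

Work under $R=P\circ\lambda$, and let $p_i=(P\circ\lambda_i)(A)\in(0,1)$. Suppose
that $\sum_i\min\{p_i,1-p_i\}<\infty$. With $b_i=\one{p_i>1/2}$, we have
$\E|\one{X_i\in A}-b_i|=\min\{p_i,1-p_i\}$, so the series
\[
N=\sum_{i=1}^\infty(\one{X_i\in A}-b_i)
\]
converges almost surely and in $L^1$. Its $n$th partial sum is
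$\Ecal_n$-measurable, so $N$, defined as the upper limit of the partial sums, is
$\Ecal_\infty$-measurable. By independence,
\[
\E[N(\one{X_1\in A}-p_1)]=p_1(1-p_1)>0.
\]
But $\lambda\in\Llln$ and \eqref{eq:limit} give
$\E[\one{X_1\in A}-p_1\mid\Ecal_\infty]=0$, so this expectation is zero, a
contradiction. \qed

\subsection{Proof of Theorem \ref{thm:suff}}

\subsubsection{Setup and outline}

Let $X\sim Q$, where $Q$ is $\lambda$-weighted exchangeable. We first extend the
defining symmetry to functions of the whole sequence. The following lemma, a form
of Proposition 5 of \citet{barber2024}, is proved in Appendix
\ref{app:invariance}.

\begin{lemma}\label{lem:invariance}
For all $\sigma\in\Scal_n$ and $F:\Xcal^\infty\to[0,\infty)$, we have
$\E[F(X)/L_n(X)]=\E[F(\sigma X)/L_n(X)]$.
\end{lemma}

Choose $k$ with $r_k>0$. Replacing $\lambda_*$ by $\lambda_k$ leaves each ratio
at least $r_kr_i$, so we may assume $\lambda_*=\lambda_k$. Now divide all the
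weights by $\lambda_k$. This multiplies each $\overline{Q}_n$ by a symmetric
function, and it preserves the family of weighted i.i.d.\ laws (replace $P$ by
$\lambda_k\,\dd P$). We may therefore assume $\lambda_*=\lambda_k\equiv1$.

Let $\Fcal_n=\sigma(X_{n+1},X_{n+2},\dots)$, let $\Tcal=\cap_n\Fcal_n$, and let
$\pi$ be a regular conditional distribution of $X_k$ given $\Tcal$, which exists
because $\Xcal$ is standard Borel. We will show that $X_k$ is independent of the
other coordinates given $\Tcal$. Symmetry will then force the conditional law of
$X$ to be $\pi\circ\lambda$.

\subsubsection{Conditional independence of one coordinate}

For $j>k$, put $u_j=(\inf\lambda_j)/\lambda_j$, so that $r_j\le u_j\le1$. Let
$x^{jk}$ denote $x$ with coordinates $j$ and $k$ exchanged. The function
$W(x)=u_j(x_j)L_j(x)$ does not depend on $x_j$ or $x_k$, so Lemma
\ref{lem:invariance}, applied to $FW$, gives
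\begin{equation}\label{eq:swap}
\E[F(X)u_j(X_j)]=\E[F(X^{jk})u_j(X_j)]\quad\text{for all }F\ge0.
\end{equation}

Fix $A\subseteq\Xcal$ and $m\ge k$. Let $\Gcal$ be generated by $\Tcal$ and the
$X_i$ with $i\le m$, $i\ne k$, and let $H$ be $\Gcal$-measurable with values in
$[0,1]$. For $n\ge m$, choose a finite set $J\subseteq\{n+1,n+2,\dots\}$ with
$\sum_{j\in J}r_j\ge n$, and define
\[
S(x)=\sum_{j\in J}u_j(x_j),\qquad
Y_n=\sum_{j\in J}\frac{u_j(X_j)}{S(X)}\one{X_j\in A}\in[0,1].
\]
For $j\in J$, exchanging coordinates $j$ and $k$ does not change $H$. Hence, by
\eqref{eq:swap},
\[
\E[H\one{X_k\in A}]
=\sum_{j\in J}\E\left[H\one{X_k\in A}\frac{u_j(X_j)}{S(X)}\right]
=\sum_{j\in J}\E\left[H\one{X_j\in A}\frac{u_j(X_j)}{S(X^{jk})}\right].
\]
Since $S\ge n$ everywhere and an exchange moves $S$ by at most $1$, we have
$|S(X)/S(X^{jk})-1|\le1/n$. It follows that
\[
\big|\E[H\one{X_k\in A}]-\E[HY_n]\big|\le1/n.
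\]
The same bound holds for $\overline{H}=\E[H\mid\Tcal]$ in place of $H$.
Subtracting, and using that $Y_n$ is $\Fcal_n$-measurable,
\[
\big|\E[(H-\overline{H})\one{X_k\in A}]\big|
\le\frac2n+\big|\E[(H-\overline{H})Y_n]\big|
\le\frac2n+\E\big|\E[H\mid\Fcal_n]-\overline{H}\big|.
\]
The right side tends to zero by Levy's downward theorem. Thus
$\E[H\one{X_k\in A}]=\E[\overline{H}\one{X_k\in A}]=\E[H\pi(A)]$. In other
words, $\pi$ is also the conditional law of $X_k$ given $\Gcal$.

\subsubsection{Identifying the mixture}

For $f_1,\dots,f_m:\Xcal\to[0,\infty)$, let
\[
M(f_1,\dots,f_m)=\E\left[\,\prod_{i=1}^m\frac{f_i(X_i)}{\lambda_i(X_i)}
\ \middle|\ \Tcal\right]\in[0,\infty].
\]
Events in $\Tcal$ are $\Scal_m$-invariant, so by Lemma \ref{lem:invariance},
permuting the arguments leaves $M$ unchanged almost surely. Conditioning first on
$\Gcal$ shows that the $k$th argument can be replaced by $1$ at the cost of a
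factor $\pi(f_k)$. By symmetry the same is true of every argument, and so
\[
M(f_1,\dots,f_m)=\pi(f_1)\cdots\pi(f_m)\,M(1,\dots,1)\quad\text{almost surely},
\]
with the convention $0\cdot\infty=0$. For $f_i=\lambda_i$ the left side is $1$,
so every factor on the right is positive and finite. As $m$ is arbitrary,
$\pi\in\Ml$ almost surely. Taking $f_i=\lambda_i\one{A_i}$ and dividing by the
identity for $f_i=\lambda_i$,
\[
Q(X_1\in A_1,\dots,X_m\in A_m\mid\Tcal)=\prod_{i=1}^m(\pi\circ\lambda_i)(A_i).
\]
Taking expectations gives $Q=(P\circ\lambda)_\mu$, where $\mu$ is the law of
$\pi$. \qed

\appendix

\section{Proofs of auxiliary results}

\subsection{Proof of Lemma \ref{lem:invariance}}\label{app:invariance}

Define a measure on $\Xcal^\infty$ by
$Q'(D)=\E[\one{\sigma X\in D}\,L_n(\sigma X)/L_n(X)]$. For $m\ge n$, we have
$L_n(\sigma x)/L_n(x)=L_m(\sigma x)/L_m(x)$. So if $D$ depends only on the first
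$m$ coordinates, the invariance of $\overline{Q}_m$ gives
\[
Q'(D)=\int\one{\sigma x\in D}\,L_m(\sigma x)\,\dd\overline{Q}_m(x)
=\int_D L_m\,\dd\overline{Q}_m=Q(D).
\]
Hence $Q'=Q$. Integrating $F/L_n$ against both measures proves the lemma. \qed

\subsection{Proof of Proposition \ref{prop:converse}}\label{app:converse}

We use the inequality of \citet{alexandrov1938} for permanents; see
\citet{egorychev1981} or \citet{vanlint1981}. It says that, for vectors
$a_1,\dots,a_{N-2},b,c\in[0,\infty)^N$,
\[
\per(a_1,\dots,a_{N-2},b,b)\cdot\per(a_1,\dots,a_{N-2},c,c)
\le\per(a_1,\dots,a_{N-2},b,c)^2,
\]
where $\per$ is the permanent of the matrix with the listed rows. (Related
log-concavity properties of finite exchangeable laws are used by \citet{lee2026}
for a different purpose.)

Let $\lambda\in\Llln$ and $R=P\circ\lambda$, and rescale the weights by constants
so that $P(\lambda_i)=1$ for all $i$. For $P$-integrable functions
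$f_i:\Xcal\to[0,\infty)$, define
\[
M_n(f_1,\dots,f_n)
=\E_R\left[\,\prod_{i=1}^n\frac{f_i(X_i)}{\lambda_i(X_i)}
\ \middle|\ \Ecal_\infty\right].
\]
This variable has mean $\prod_iP(f_i)$. By \eqref{eq:cond} and Levy's downward
theorem, almost surely
\[
M_n(f_1,\dots,f_n)=\lim_{N\to\infty}
\frac{\per(f_1,\dots,f_n,\lambda_{n+1},\dots,\lambda_N)}
{\per(\lambda_1,\dots,\lambda_N)},
\]
where a function $f$ stands for the row $(f(X_1),\dots,f(X_N))$. For any fixed
choice of functions, $M_n$ therefore inherits almost surely the symmetry and
additivity of the permanent, as well as Alexandrov's inequality.

We show by induction that $M_n(f_1,\dots,f_n)=\prod_iP(f_i)$ almost surely. By
\eqref{eq:limit} and the assumption $\lambda\in\Llln$, the variable $X_1$ is
independent of $\Ecal_\infty$. This is the case $n=1$. For $n\ge2$, fix
$f_1,\dots,f_{n-2}$ and write
\[
\beta(f,g)=M_n(f_1,\dots,f_{n-2},f,g),\qquad a=\prod_{i=1}^{n-2}P(f_i).
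\]
If $a=0$, then $\beta(f,g)$ is nonnegative with mean zero, and the claim holds.
Suppose $a>0$. The induction hypothesis gives
$\beta(f,\lambda_n)=M_{n-1}(f_1,\dots,f_{n-2},f)=aP(f)$, and in particular
$\beta(\lambda_n,\lambda_n)=a$. By Alexandrov's inequality,
\[
\beta(f,f)\le\frac{\beta(f,\lambda_n)^2}{\beta(\lambda_n,\lambda_n)}=aP(f)^2.
\]
The two sides have the same mean, so they are equal almost surely. Applying this
to $f$, $g$, and $f+g$ yields $\beta(f,g)=aP(f)P(g)$, which completes the
induction.

Taking $f_i=\lambda_i\one{A_i}$, we find that $\Ecal_\infty$ is independent of
every event $\{X_1\in A_1,\dots,X_n\in A_n\}$. It is therefore independent of
itself, and so trivial under $R$. \qed

\end{document}
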